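\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\oct}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{dem}{\noindent\emph{Proof} --- }{\hfill$\blacksquare$\par\medskip}

\title{Closed $\rho$-harmonic surfaces of $\mathbb{O}$ and finite Weierstrass representations.}
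\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This article is concerned with the global theory of the $\rho$-harmonic surfaces of $\oct=\R^8$, introduced by Khemar \cite{K1}. A conformal immersion $X$ of a Riemann surface $\Sigma$ into $\oct$ determines a map $\rho_X\colon\Sigma\to S^6\subset\im\oct$ by
$$X_v=\rho_X\,X_u ,$$
where $z=u+iv$ is a local coordinate. It is called $\rho$-harmonic if $\rho_X$ is harmonic. It is $\omega_I$-isotropic, for $I\varsubsetneqq\{1,\dots,7\}$, if $\rho_X$ is orthogonal to the imaginary units $e_i$, $i\in I$. The main theorem of \cite{K1} says that these surfaces solve an integrable system and have a Weierstrass representation in the sense of \cite{DPW}. Burstall and Khemar \cite{BK}, \cite{K2} then extended the zero curvature formulation to surfaces with a vertically harmonic twistor lift. In $\R^{2n}$ this means $X_v=JX_u$, where $J$ is a harmonic map into the space of orthogonal complex structures.

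These results are local. The domain is simply connected, the potential ranges over an infinite dimensional space, and an Iwasawa decomposition must be performed in an affine loop group. They do not tell us when the surface closes up or when it is immersed.

In dimension $4$ more is known. H\'elein and Romon \cite{HR} wrote every Hamiltonian stationary Lagrangian torus as a Fourier polynomial. The tori of constant mean curvature are obtained from the extended frame of a harmonic map by the Sym--Bobenko formulas (\cite{PS}, \cite{Hi}, \cite{Bob}). Bohle \cite{Boh} identified the spectral curve of a torus with non-conformal harmonic left normal with the spectral curve of that normal (see also \cite{LR}). Hasegawa \cite{Has} proved that the spheres are twistor holomorphic. We know of no corresponding results in $\oct$.

We obtain here a global and finite Weierstrass representation, valid in every even dimension, and we determine exactly when it holds. Let $\Sigma$ be closed of genus $g$ and let $\Phi_t$, $t\in\C^*$, be the extended frame of $J$. If $g\le1$, or if $J$ has finite uniton number, every solution of $X_v=JX_u$, possibly with translational periods, is a finite sum
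\begin{equation}\label{main}
X=\sum_{a\in\C^*}\Res_{t=a}\Phi_t\,c(t)\,dt+X_0+X_\infty .
\end{equation}
Here $c$ is a \emph{rational} function of the spectral parameter, and $X_0,X_\infty$ come from holomorphic data on the universal cover. In every other case (\ref{main}) fails for some such solution associated with $J$ or $-J$ (Theorem~\ref{thmain}). In $\oct$ the condition becomes: $g\le 1$ or $\rho$ is an isotropic harmonic map.

In Section~1 we set up the linear equation. The fact that parallel sections of the associated family solve it is taken from \cite{FLPP}, where it appears in dimension~$4$. Our problem is the converse: to show that these sections and their derivatives in $t$ generate all solutions. The tool is a splitting $d=M+N$ such that both $M$ and $N$ send solutions to differentials of solutions.

In Section~2 we prove the representation theorem. As in \cite{PS}, ellipticity reduces the question to finite dimensions. It then becomes a question about the matrix pencil $M+tN$.

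In Section~3 we solve the period problem for tori with non-conformal $\rho$. The terms $X_0,X_\infty$ disappear and the representation becomes a linear isomorphism. We deduce a necessary and sufficient condition for $\rho$ to come from an immersed torus.

In Section~4 we find all $\rho$-harmonic spheres. They are given by explicit rational formulas, and \emph{every} non-constant harmonic map $\rho\colon S^2\to S^6$ comes from an immersed sphere. If $\rho$ has area $4\pi d$, the solutions modulo translations form a real vector space of dimension between $2d+2$ and $4d$. We compute this dimension. Finally, every closed Riemann surface has a $\rho$-harmonic conformal immersion with $\rho_X$ linearly full in $S^6$.

Throughout, the harmonic map is regarded as given. For its construction we refer to \cite{Ca} for spheres and to \cite{Bu} for tori.

\section{Harmonic complex structures}

\subsection{Definitions}

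Let $\Sigma$ be a connected Riemann surface, $\St$ its universal cover and $\Gamma$ the deck group. We write $\theta=\theta'+\theta''$ for the decomposition of a $1$-form into types, and $*du=dv$. The scalar product of $\R^{2n}$ is extended \emph{bilinearly} to $\C^{2n}$.

Let $J\colon\Sigma\to\mathfrak{so}(2n)$ be a smooth map with $J^2=-1$. The trivial bundle $E=\Sigma\times\C^{2n}$ is the sum of the $\pm i$-eigenbundles $E^\pm$ of $J$, with projections $\pi^\pm=\frac12(1\mp iJ)$. They are isotropic and conjugate to each other. We always assume that $J$ is harmonic:
$$[J,J_{uu}+J_{vv}]=0,\qquad\text{or equivalently}\qquad d*(J\,dJ)=0 .$$

\begin{defi}
An $E$-valued $1$-form $\alpha$ is \textbf{admissible} if $\alpha'$ takes values in $E^+$ and $\alpha''$ in $E^-$. A map $X$ with values in $\C^{2n}$ is \textbf{$J$-holomorphic} if $dX$ is admissible, that is, if $X_v=JX_u$. A $J$-holomorphic map on $\St$ is \textbf{periodic} if $dX$ is $\Gamma$-invariant.
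\end{defi}

We denote by $\Hh=\Hh(J)$ and $\Ht$ the complex vector spaces of $J$-holomorphic maps on $\Sigma$ and on $\St$. We denote by $\Z=\Z(J)$ the space of closed admissible forms on $\Sigma$. These spaces are stable under conjugation. A real $J$-holomorphic map is a conformal immersion wherever $\partial X\ne0$.

\begin{lem}\label{index}
If $\Sigma$ is closed of genus $g$, then $\Hh(\pm J)$ and $\Z(\pm J)$ are finite dimensional, and
$$\dim\Hh(J)-\dim\Z(-J)=2\deg E^++2n(1-g).$$
\end{lem}

\begin{dem}
The space $\Hh(J)$ is the kernel of $\mathcal DY=\pi^+\db Y+\pi^-\partial Y$, which takes values in the $(-J)$-admissible forms. Up to terms of order zero, $\mathcal D$ is the sum of a Cauchy--Riemann operator on $E^+$ and of its conjugate. So it is elliptic, and by Riemann--Roch its index is the right hand side.

The pairing $\int\la\theta\wedge\beta\ra$ is non-degenerate on $(-J)$-admissible forms. It vanishes if $\theta$ is $J$-admissible and $\beta$ is $(-J)$-admissible. Hence $\int\la\mathcal DY\wedge\beta\ra=\int\la dY\wedge\beta\ra$ for such $\beta$, and the cokernel of $\mathcal D$ is dual to $\Z(-J)$.
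\end{dem}

\subsection{The family of flat connections}

Write $d=\nabla+A$, where $\nabla$ preserves $E^\pm$ and $A=\frac12J\,dJ$ exchanges them. The flatness of $d$ and the harmonicity of $J$ give $R^\nabla+A\wedge A=0$ and $d^\nabla A'=d^\nabla A''=0$. Therefore, as in \cite{Uh}, the connections
$$d_\mu=\nabla+\mu^{-1}A'+\mu A'',\qquad\mu\in\C^*,$$
are flat. They are the same for $J$ and for $-J$. Put
$$P=\pi^+A'=A'\pi^-,\qquad Q=\pi^-A''=\bar P,\qquad\sigma_\mu=\pi^++\mu\pi^- .$$
For $t=\mu^2$ we get
$$D_t:=\sigma_\mu\, d_\mu\,\sigma_\mu^{-1}=d+(t^{-1}-1)P+(t-1)Q .$$
Since $A,P,Q$ are skew-symmetric, $d_\mu$ and $D_t$ preserve $\la\cdot,\cdot\ra$. They are real when $|\mu|=1$.

Fix $z_0\in\St$. The \emph{extended frame} $\Phi_t\colon\St\to SO(2n,\C)$ is defined by $D_t\Phi_t=0$ and $\Phi_t(z_0)=1$. It is holomorphic in $t\in\C^*$, and $\Phi_1=1$. Its monodromy is defined by
$$\gamma^*\Phi_t=\Phi_t\,h_\gamma(t),\qquad\gamma\in\Gamma .$$
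We say that $J$ has \emph{finite uniton number} if $\Phi_t$ is a Laurent polynomial in $t$. Equivalently, the $d_\mu$-parallel frame $\Psi_\mu=\sigma_\mu^{-1}\Phi_{\mu^2}\sigma_\mu(z_0)$ is a Laurent polynomial in $\mu$.

\subsection{A pencil of operators}

Consider the operators, from maps to $1$-forms,
$$M=\db+P-Q,\qquad N=\partial-P+Q,\qquad T_t=M+tN=tD_t'+D_t'' .$$
We have $T_1=d$ and $\overline{MY}=N\bar Y$. For a $1$-form $\alpha$ and $t\in\C^*$ put $\alpha_t=t^{-1}\alpha'+\alpha''$. Then
\begin{equation}\label{equiv}
T_tY=\alpha\iff D_tY=\alpha_t .
\end{equation}

\begin{lem}\label{pencil}
Let $t\in\C^*$.
\begin{description}
\item[(i)] A map $Y$ is $J$-holomorphic if and only if $T_tY$ is admissible.
\item[(ii)] An admissible form $\alpha$ is closed if and only if $D_t\alpha_t=0$.
\item[(iii)] If $Y$ is $J$-holomorphic, then $MY$ and $NY$ are closed and admissible.
\end{description}
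\end{lem}

\begin{dem}
We have $T_tY=t\,\partial Y+\db Y+(1-t)(P-Q)Y$, and $(P-Q)Y$ is always admissible. This gives (i). For admissible $\alpha$ we compute
$$D_t\alpha_t=t^{-1}\big(d^\nabla\alpha'+P\wedge\alpha''\big)+\big(d^\nabla\alpha''+Q\wedge\alpha'\big).$$
The first bracket takes values in $E^+$ and the second in $E^-$. So the vanishing of $D_t\alpha_t$ does not depend on $t$, which is (ii). By (i), (ii) and the flatness of $D_t$, the form $MY+tNY$ is closed and admissible for all $t\in\C^*$. This gives (iii).
\end{dem}

In particular the columns of $\Phi_t$, and all their derivatives in $t$, belong to $\Ht$.

\subsection{The case of the octonions}\label{spin}

For $w\in\im\oct\otimes\C$ let $L_w$ denote left multiplication on $\oct\otimes\C$. It is skew-symmetric, and $L_wL_{w'}+L_{w'}L_w=-2\la w,w'\ra$. Hence $J=L_\rho$ is harmonic if and only if $\rho\colon\Sigma\to S^6$ is harmonic. The conformal immersions with $\rho_X=\rho$ are the real $L_\rho$-holomorphic immersions.

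Let $w$ be a section of $\rho^\perp$, and let $\nabla$ also denote the Levi-Civita connection of this bundle. The Clifford relation gives
\begin{equation}\label{comm}
[\nabla,L_w]=L_{\nabla w},\qquad[A,L_\rho]=L_{d\rho},\qquad[A,L_w]=-\la d\rho,w\ra L_\rho .
\end{equation}

The harmonic map $\rho$ is called \emph{isotropic} if $\la\partial_z^j\rho,\partial_z^k\rho\ra=0$ whenever $j+k\ge1$. This is unrelated to the $\omega_I$-isotropy of $X$. We use the following results of Calabi (\cite{Ca}; see also \cite{La}).

\begin{itemize}
\item Every harmonic map $S^2\to S^6$ is isotropic.
\item If $\rho$ is isotropic, its image spans a space of odd dimension $2m+1$. The derivatives $\partial^j_z\rho$, $j\ge1$, generate a smooth isotropic subbundle of $\rho^\perp\otimes\C$ of rank $m$, which is $\nabla$-parallel.
\end{itemize}

Assume for the rest of this subsection that $\rho$ is isotropic. Add to this subbundle a constant isotropic subspace of dimension $3-m$, orthogonal to the image of $\rho$. We obtain a parallel isotropic subbundle $W$ of rank $3$, containing $\rho_z$, with
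$$\im\oct\otimes\C=W\oplus\C\rho\oplus\overline W .$$
The usual description of the spin module gives a Hermitian orthogonal splitting
$$E=E_0\oplus E_1\oplus E_2\oplus E_3,\qquad E_0=\bigcap_{w\in\overline W}\ker L_w,\qquad E_k\simeq\Lambda^kW\otimes E_0 .$$
Here $E_0$ is a line bundle, $W$ acts by exterior multiplication, and $\bar E_k=E_{3-k}$. Since $L_\rho$ anticommutes with $W$ and $\overline W$, there are two cases:
$$(+)\quad E^+=E_0\oplus E_2,\qquad\qquad(-)\quad E^+=E_1\oplus E_3 .$$
Replacing $\rho$ by $-\rho$, with the same $W$, exchanges them.

By (\ref{comm}), $\nabla$ preserves each $E_k$. The form $A'=\frac12L_\rho L_{\partial\rho}$ raises the degree by one, and $A''$ lowers it by one. Let $p_k$ be the projection on $E_k$. Then
\begin{equation}\label{comp}
p_k\partial X=\nabla'p_kX+A'p_{k-1}X,\qquad p_k\db X=\nabla''p_kX+A''p_{k+1}X .
\end{equation}
So $F_k=E_0\oplus\dots\oplus E_k$ is a holomorphic subbundle of the trivial bundle, and $\partial_zF_k\subset F_{k+1}$. Moreover $F_1$ is maximal isotropic, and $F_2$ is the annihilator of $F_0$. If $s$ spans $F_0$, then $F_1=(\im\oct\otimes\C)\,s$ and
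\begin{equation}\label{norm}
|A_zs|^2=\tfrac12|\rho_z|^2|s|^2 .
\end{equation}

Suppose that $\Sigma$ is closed and put $d=-\deg F_0$. Then
$$d=\frac1\pi\int\frac{|A_zs|^2}{|s|^2}\,du\,dv=\frac{\mathrm{Area}(\rho)}{4\pi},$$
which is the integer of \cite{Ba}. From $\bar E_0=E_3\simeq\Lambda^3W\otimes E_0$ we get $\deg W=2d$. Hence
\begin{equation}\label{deg}
\deg E_0=\deg E_1=-d,\qquad\deg E_2=\deg E_3=d .
\end{equation}

\section{Finite Weierstrass representation}

\subsection{Elementary maps}

\begin{defi}\label{elem}
The \textbf{elementary maps} are the following elements of $\Ht$.
\begin{itemize}
\item At $a\in\C^*$: the maps $\Res_{t=a}\Phi_t\,c(t)\,dt$, where $c$ is a $\C^{2n}$-valued meromorphic function of $t$ near $a$. These are the finite sums $\sum_k\partial_t^k\Phi_t|_{t=a}\,c_k$ with $c_k\in\C^{2n}$.
\item At $0$: the sums $Y_1+\dots+Y_k$, where $Y_j\in\Ht$ and
\begin{equation}\label{chain}
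MY_j+NY_{j+1}=0\quad(1\le j\le k),\qquad Y_{k+1}=0 .
\end{equation}
\item At $\infty$: the conjugates of the elementary maps at $0$.
\end{itemize}
A finite sum of elementary maps, that is, a map of the form (\ref{main}), is called \textbf{decomposable}.
\end{defi}

\begin{rem}{\em
The constants are elementary at $1$. The terms $\Phi_a\,c_0$ and $\partial_t\Phi_t|_{t=1}\,c_1$ are the analogues of the two Sym--Bobenko formulas. Surfaces of $\R^7$ related to the latter are studied in \cite{MP}.

The elementary maps at $0$ are holomorphic objects. Indeed the $(0,1)$-part of (\ref{chain}) is the Cauchy--Riemann system $(\db-Q)Y_j+QY_{j+1}=0$. It says that $(Y_1,\dots,Y_k)$ is a holomorphic section of a bundle of rank $2nk$. The remaining conditions involve only the derivative $\partial_z$.}
\end{rem}

By a \emph{rational family} we mean a finite sum $Y(t)=\sum f_j(t)Y_j$, with $f_j\in\C(t)$ and $Y_j$ smooth on $\St$. If $T_tY(t)$ is admissible for all but finitely many $t$, Lemma~\ref{pencil} shows that we may take $Y_j\in\Ht$. We write $\pp_a$ for the principal part at $t=a$.

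Let $c$ be meromorphic near $a\in\C^*$ and write $\Phi_tc(t)=Y^a(t)+R(t)$, with $Y^a=\pp_a(\Phi_tc)$. Then $T_tY^a=-T_tR$ has no pole at $a$. It is also rational, has no other pole, and is bounded at infinity. So it is independent of $t$. We claim that
\begin{equation}\label{res}
T_tY^a(t)=N\Big(\Res_{t=a}\Phi_t\,c(t)\,dt\Big)=d\Big(\Res_{t=a}\frac{\Phi_t\,c(t)}{1-t}\,dt\Big).
\end{equation}
The first expression is the limit as $t\to\infty$. The second is the value at $t=1$. Indeed, the last residue equals $Y^a(1)$ if $a\ne1$, and equals $-R(1)$ if $a=1$.

\begin{prop}\label{rational}
A map $X\in\Ht$ is decomposable if and only if there is a rational family $Y(t)$ with $T_tY(t)=dX$.
\end{prop}

\begin{dem}
For an elementary map at $a\in\C^*$, apply (\ref{res}) to $(1-t)c(t)$. For $Y(t)=\sum_{j=1}^kY_jt^{-j}$ we have
$$T_tY(t)=NY_1+\sum_{j=1}^kt^{-j}(MY_j+NY_{j+1}).$$
So (\ref{chain}) says exactly that $T_tY(t)$ is independent of $t$, and it then equals $dY(1)$. In the same way, $Y(t)=\sum_{j=1}^kY_jt^{j-1}$ has $T_tY(t)$ independent of $t$ exactly when the $\bar Y_j$ satisfy (\ref{chain}). This proves that the condition is necessary.

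Conversely, let $T_tY(t)=dX$. Decompose $Y$ into partial fractions, $Y=\sum_{a\in\C}Y^a+Y^\infty$, with $Y^\infty$ polynomial. For $a\in\C$, the form $T_tY^a=dX-T_t(Y-Y^a)$ has no pole at $a$. It is therefore a form $\alpha^a$ independent of $t$. By subtraction the same holds for $a=\infty$, and $dX=\sum_a\alpha^a$.

For $a=0,\infty$, we have just seen that $\alpha^a$ is the differential of the elementary map $Y^a(1)$. For $a\in\C^*$, (\ref{equiv}) gives $d(\Phi_t^{-1}Y^a)=\Phi_t^{-1}\alpha^a_t$, which is holomorphic in $t$ at $a$. Hence $c=\pp_a(\Phi_t^{-1}Y^a)$ is constant on $\St$, and $Y^a=\pp_a(\Phi_tc)$. By (\ref{res}), $\alpha^a$ is again the differential of an elementary map. So $X$ is a finite sum of elementary maps and of a constant.
\end{dem}

\subsection{The representation theorem}

Let $\Sigma$ be closed, and put
$$\U=\{Y\in\Ht\ /\ \gamma^*Y-Y\in\Hh\ \text{ for all }\gamma\in\Gamma\}.$$
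The map $Y\mapsto(\gamma\mapsto\gamma^*Y-Y)$ sends $\U$ to $\mathrm{Hom}(\Gamma,\Hh)$ and has kernel $\Hh$. Thus $\U$ is finite dimensional.

\begin{theo}\label{thmain}
Let $\Sigma$ be a closed Riemann surface of genus $g$, and let $J$ be a harmonic map from $\Sigma$ to the orthogonal complex structures of $\R^{2n}$.
\begin{description}
\item[(i)] If $g\le1$, or if $J$ has finite uniton number, every periodic $J$-holomorphic map is decomposable. If $g\le1$, the maps $Y_j$ which form $X_0$ and $X_\infty$ can be chosen in the finite dimensional space $\U$.
\item[(ii)] In all other cases there is a real periodic map, $J$-holomorphic or $(-J)$-holomorphic, which is not decomposable.
\end{description}
\end{theo}

\noindent\emph{Proof of (i)} --- Let $X$ be periodic and $\alpha=dX\in\Z$. By Lemma~\ref{pencil} the form $\Phi_t^{-1}\alpha_t$ is closed, and
$$Y_t=\Phi_t\int_{z_0}^z\Phi_t^{-1}\alpha_t$$
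is an element of $\Ht$ with $T_tY_t=\alpha$. Since $\Phi_t^{-1}$ is the transpose of $\Phi_t$, this is a Laurent polynomial in $t$ when $J$ has finite uniton number. Proposition~\ref{rational} then applies.

Now let $g\le1$. We claim that for every $t\in S^1$ the equation $T_tY=\alpha$ has a solution in $\U$. For $g=0$ we take $Y_t$.

Let $g=1$. The map $\gamma^*Y_t-Y_t$ is $D_t$-parallel, so it equals $\Phi_tb_\gamma$ with $b_\gamma\in\C^{2n}$. As $\Gamma$ is abelian,
$$(h_\gamma(t)-1)\,b_\delta=(h_\delta(t)-1)\,b_\gamma\qquad(\gamma,\delta\in\Gamma).$$
The $h_\gamma(t)$ are commuting unitary matrices, so $\C^{2n}$ is a sum of common eigenlines. On a line with character $\chi\ne1$, the relation above shows that the component of $b_\gamma$ is $\chi(\gamma)-1$ times a vector independent of $\gamma$. Let $c$ be the sum of these vectors and put $Y=Y_t-\Phi_tc$. Then $T_tY=\alpha$ and $\gamma^*Y-Y=\Phi_tb_\gamma'$, where $b'_\gamma$ is fixed by the monodromy. Thus $\Phi_tb'_\gamma\in\Hh$ and $Y\in\U$. This proves the claim.

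Choose bases of $\U$ and of $M\U+N\U+\C\alpha$. The equation $(M+tN)Y=\alpha$, $Y\in\U$, becomes a finite linear system with coefficients in $\C[t]$. Its matrix and its augmented matrix have the same rank for infinitely many $t$. Hence they have the same rank over the field $\C(t)$, and there is a solution $Y(t)\in\U\otimes\C(t)$. We conclude by Proposition~\ref{rational}. The coefficients of the partial fractions of $Y(t)$ lie in $\U$, which gives the last assertion.

\medskip
\noindent\emph{Proof of (ii)} --- Fix $\mu\in S^1$. Let $H^1(E)$ be the de Rham cohomology of the flat bundle $(E,d_\mu)$ on $\Sigma$, and let $k$ be the dimension of its space of parallel sections. By Poincar\'e duality, $\int\la\theta\wedge\beta\ra$ is non-degenerate on $H^1(E)$, and
$$\dim H^1(E)=2n(2g-2)+2k .$$
For admissible $\alpha$, (\ref{equiv}) reads
\begin{equation}\label{mu}
T_{\mu^2}Y=\alpha\iff d_\mu(\mu\sigma_\mu^{-1}Y)=\mu^{-1}\alpha'+\alpha'' .
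\end{equation}
Let $I_\pm\subset H^1(E)$ be the image of $\Z(\pm J)$ under $\alpha\mapsto[\mu^{-1}\alpha'+\alpha'']$. By (\ref{mu}) and Lemma~\ref{pencil}, the kernel of $\Z(J)\to I_+$ is $T_{\mu^2}\Hh(J)$, which has dimension $\dim\Hh(J)-k$. The same holds for $-J$, so
$$\dim I_\pm=\dim\Z(\pm J)-\dim\Hh(\pm J)+k .$$
Adding the formulas of Lemma~\ref{index} for $J$ and $-J$, in which the degrees cancel, we find $\dim I_++\dim I_-=\dim H^1(E)$. Moreover $J$-admissible forms are orthogonal to $(-J)$-admissible forms. Therefore
\begin{equation}\label{dual}
I_-=I_+^\perp .
\end{equation}

Let $\mathcal R$ be the $\C(\mu)$-vector space of rational families $\psi(\mu)$ on $\St$ with $d_\mu\psi(\mu)=0$. Evaluation at $z_0$ embeds it in $\C(\mu)^{2n}$. If its dimension were $2n$, the frame $\Psi_\mu$ would be rational. Being holomorphic on $\C^*$, it would be a Laurent polynomial, which is excluded. So $\dim\mathcal R<2n$.

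The space $\mathcal R$ is stable under $\Gamma$ and under $\psi(\mu)\mapsto\overline{\psi(1/\bar\mu)}$, and $\Gamma$ is finitely generated. So for all but finitely many $\mu\in S^1$, the values of a basis of $\mathcal R$ span a flat subbundle $B\ne E$ on $\Sigma$ which is stable under conjugation. We get an orthogonal splitting of flat bundles $E=B\oplus B^\perp$.

Suppose that every periodic map for $J$ and for $-J$ is decomposable. Let $\alpha$ belong to a basis of $\Z(J)$ or of $\Z(-J)$. By Proposition~\ref{rational} and (\ref{mu}), there is a rational family $y(\mu)$ with $d_\mu y=\mu^{-1}\alpha'+\alpha''$. We have $\gamma^*y-y\in\mathcal R$ for all $\gamma$. So, after excluding finitely many more values of $\mu$, the component of $y(\mu)$ in $B^\perp$ is defined on $\Sigma$. Hence $I_+$ and $I_-$ are contained in $H^1(B)$.

The space $H^1(B^\perp)$ is then orthogonal to $I_+$. By (\ref{dual}) it is contained in $I_-\subset H^1(B)$, so it is zero. But its dimension is at least $(2g-2)\operatorname{rank}B^\perp>0$, a contradiction. So some periodic map is not decomposable, and the same is true of its real part or of its imaginary part.\hfill$\blacksquare$

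\subsection{Application to $\rho$-harmonic surfaces}

The next proposition is the spinorial form of a known property of harmonic maps into spheres. The direct implication uses the bounded powers argument of \cite{APW}.

\begin{prop}\label{uniton}
The map $L_\rho$ has finite uniton number if and only if $\rho$ is isotropic.
\end{prop}

\begin{dem}
If $\rho$ is isotropic, put $\tau_\mu=\sum_k\mu^kp_k$. By (\ref{comp}), $d_\mu=\tau_\mu^{-1}\,d\,\tau_\mu$. So $\Psi_\mu=\tau_\mu^{-1}\tau_\mu(z_0)$ is a Laurent polynomial.

Conversely, suppose that $\Psi_\mu$ is a Laurent polynomial. Identify $w$ with $L_w$, and let $\mathcal L=\nabla_z+\mu^{-1}b$, where $b=[A_z,\cdot\,]$. The pole of
$$\mathcal L^m\rho=\Psi_\mu\,\partial_z^m\big(\Psi_\mu^{-1}L_\rho\Psi_\mu\big)\Psi_\mu^{-1}$$
at $\mu=0$ has order bounded independently of $m$.

Put $q_j=\la\rho_z,\nabla_z^j\rho_z\ra$. Suppose that some $q_j$ is not identically zero, and let $l$ be the first such index. By (\ref{comm}), for any function $f$, the section $b\nabla_z^jb(f\rho)$ vanishes if $j<l$ and equals $-q_lf\rho$ if $j=l$. So among the words of length $k(l+2)$ in $\nabla_z$ and $b$ which contain $2k$ letters $b$, only $(b\nabla_z^lb)^k$ acts non-trivially on $\rho$. The coefficient of $\mu^{-2k}$ in $\mathcal L^{k(l+2)}\rho$ is therefore $(-q_l)^k\rho$. This is a contradiction for large $k$.

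Thus all the $q_j$ vanish. Then $\partial_z^{j+1}\rho=\nabla_z^j\rho_z$ is orthogonal to $\rho$ for all $j\ge0$. Differentiating these relations shows that $\rho$ is isotropic.
\end{dem}

\begin{cor}
Let $\Sigma$ be closed of genus $g$ and let $\rho\colon\Sigma\to S^6$ be harmonic. All the periodic solutions of $X_v=\pm\rho X_u$ are decomposable if and only if $g\le1$ or $\rho$ is isotropic. In particular, for every $I$, all $\omega_I$-isotropic $\rho$-harmonic spheres and tori of $\oct$ are given by (\ref{main}).
\end{cor}

\begin{rem}{\em
The maps produced by Theorem~\ref{thmain}-(ii) may have translational periods and branch points. We do not claim that they can be chosen closed and immersed.}
\end{rem}

\section{Tori}

\subsection{The period problem}

Since $d^\nabla A'=0$, the determinant of $A'$ is a holomorphic differential of order $2n$. We call $J$ \emph{non-degenerate} if it is not identically zero. For $J=L_\rho$ we have $A_z^2=-\frac14\la\rho_z,\rho_z\ra$, so this means that $\rho$ is not weakly conformal.

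\begin{lem}\label{inj}
If $J$ is non-degenerate, $M$ and $N$ are injective on $\Ht$. Consequently the elementary maps at $0$ and $\infty$ are zero, and $T_tY(t)=0$ has no non-zero rational solution.
\end{lem}

\begin{dem}
The form $A'$ is invertible on a dense open set. If $MY=0$, the $(1,0)$-part of this equation is $A'\pi^-Y=0$, so $\pi^-Y=0$. Then $0=\pi^-\partial Y=A'\pi^+Y$, so $Y=0$. The statement for $N$ follows by conjugation.

In (\ref{chain}) we obtain successively $Y_k=0,\dots,Y_1=0$. Finally, the leading coefficient at infinity of a rational solution of $T_tY=0$ is killed by $N$.
\end{dem}

For $a\in\C^*$, let $\PP_a$ be the space of principal parts $c(t)=\sum_{j=1}^kc_j(t-a)^{-j}$, with $c_j\in\C^{2n}$ and $k$ arbitrary, such that
$$(h_\gamma(t)-1)\,c(t)\ \text{ is holomorphic at $a$ for all }\gamma\in\Gamma .$$
This condition says exactly that $\pp_a(\Phi_tc)$ is $\Gamma$-invariant. It involves only the monodromy of the harmonic map.

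\begin{theo}\label{period}
Let $\Sigma$ be closed and $J$ non-degenerate. The linear map
$$\bigoplus_{a\in\C^*}\PP_a\longrightarrow\Hh,\qquad(c^a)\longmapsto\sum_a\Res_{t=a}\Phi_t\,c^a(t)\,dt$$
is injective, and its image is the space of decomposable elements of $\Hh$. In particular only finitely many $\PP_a$ are non-zero. If $\Sigma$ is a torus, the map is an isomorphism.
\end{theo}

\begin{dem}
Let $X$ be the image of $(c^a)$ and put $Y=\sum_a\pp_a(\Phi_tc^a)$. By (\ref{res}), $T_tY=NX$. If $X=0$, then $Y=0$ by Lemma~\ref{inj}, so all the $c^a$ vanish.

Now let $X\in\Hh$ be decomposable and non-zero, and let $Y^*(t)$ be rational with $T_tY^*=dX$. Since $T_tX=dX+(t-1)NX$, the rational family $Y=(X-Y^*)/(t-1)$ satisfies
$$T_tY=NX .$$
We apply Lemma~\ref{inj} three times.
\begin{itemize}
\item The family $\gamma^*Y-Y$ solves the homogeneous equation, so $Y$ is $\Gamma$-invariant.
\item The family $Y$ has no pole at $0$, because $M$ would kill the leading coefficient.
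\item If $Y_mt^m$ is the leading term of $Y$ at infinity, then $t^{m+1}NY_m$ is that of $T_tY$. Hence $m=-1$ and $Y_{-1}=X$.
\end{itemize}
It follows that $X=\sum_{a\in\C^*}\Res_{t=a}Y\,dt$. As in the proof of Proposition~\ref{rational}, $\pp_aY=\pp_a(\Phi_tc^a)$ for a principal part $c^a$ which is constant on $\St$. Since $Y$ is invariant, $c^a\in\PP_a$.

The last assertion follows from Theorem~\ref{thmain}.
\end{dem}

\subsection{Existence of immersed tori}

Differentiating $D_t\Phi_t=0$ at $t=1$, we find
\begin{equation}\label{flux}
d\big(\partial_t\Phi_t|_{t=1}\big)=P-Q=\tfrac i4\big(dJ+*J\,dJ\big),\qquad\frac{dh_\gamma}{dt}(1)=\frac i4\int_\gamma*J\,dJ .
\end{equation}

\begin{theo}\label{tori}
Let $\Sigma$ be a torus and let $J$ be non-degenerate, for example $J=L_\rho$ with $\rho\colon\Sigma\to S^6$ harmonic and not weakly conformal. The following are equivalent:
\begin{description}
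\item[(i)] there is a $J$-holomorphic immersion $\Sigma\to\R^{2n}$;
\item[(ii)] there is a non-constant $J$-holomorphic map on $\Sigma$;
\item[(iii)] either the $h_\gamma(a)$, $\gamma\in\Gamma$, have a common non-zero fixed vector for some $a\in\C^*\smallsetminus\{1\}$, or the real matrices $\int_\gamma*J\,dJ$, $\gamma\in\Gamma$, have a common non-zero null vector.
\end{description}
\end{theo}

\begin{dem}
Clearly (i) implies (ii). Assume (ii). Simple poles at $t=1$ produce only constants. So by Theorem~\ref{period}, either $\PP_a\ne0$ for some $a\ne1$, or $\PP_1$ contains an element with a pole of order at least $2$. The leading coefficient of such an element is a common fixed vector in the first case. By (\ref{flux}), it is a common null vector in the second.

Assume (iii). On a torus $\det A_z$ is a non-zero constant, so $P$ is injective on $E^-$ at every point. In the second case of (iii), choose a real common null vector $c\ne0$. Then $i(P-Q)c$ is the differential of a real $J$-holomorphic map $X$ on $\Sigma$. Since $c$ is real, $\pi^-c$ never vanishes, and neither does $\partial X=iPc$.

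In the first case there is a nowhere vanishing $D_a$-parallel section $\psi$ on $\Sigma$, and $\la\psi,\psi\ra$ is constant. Choose $\kappa\in\C^*$ such that
$$C=\kappa^2\,\frac{1-a^{-1}}{1-\bar a}\,\la\psi,\psi\ra$$
is real and non-negative, and put $X=\kappa\psi+\bar\kappa\bar\psi$. Then
$$\partial X=P\big(\kappa(1-a^{-1})\psi+\bar\kappa(1-\bar a)\bar\psi\big).$$
At a zero of $\partial X$ we would have
$$\kappa(1-a^{-1})\,\pi^-\psi=-\bar\kappa(1-\bar a)\,\overline{\pi^+\psi}.$$
Taking the scalar product with $\pi^+\psi$ gives $C=-2|\kappa|^2|\pi^+\psi|^2$. So $\pi^+\psi=0$ at that point, and then $\pi^-\psi=0$, which is impossible. Hence $X$ is an immersion.
\end{dem}

\begin{rem}{\em
For Hamiltonian stationary Lagrangian tori, the sum in Theorem~\ref{period} is the Fourier polynomial of \cite{HR}, whose monomials were identified with parallel sections in \cite{LR}. When $\rho$ is weakly conformal, Theorem~\ref{thmain} still applies, but we do not claim that the individual terms of (\ref{main}) are doubly periodic.}
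\end{rem}

\section{Spheres}

In this section $\rho\colon S^2=\C\cup\{\infty\}\to S^6$ is a non-constant harmonic map of area $4\pi d$, and $J=L_\rho$. We use the notation of \S\ref{spin}. The bundle $F_0$ is spanned by a polynomial $s\colon\C\to\oct\otimes\C$ of degree $d$ without zeros. The projections $p_k$ are rational functions of $(u,v)$.

\subsection{Explicit formulas}

Let $F$ be a holomorphic subbundle of $E$. We first observe that every holomorphic section of $E/F$ is the class of a rational function
\begin{equation}\label{lift}
c+\sum_j\frac{x_j}{z-a_j},\qquad c\in\oct\otimes\C,\quad a_j\in\C,\quad x_j\in F(a_j).
\end{equation}
Indeed, choose a divisor $\Delta$ of distinct points of $\C$ with $H^1(F(\Delta))=0$. Let $E'$ be the sheaf of meromorphic maps having at most simple poles on $\Delta$, with residues in $F$. The exact sequence
$$0\to F(\Delta)\to E'\to E/F\to0$$
gives the assertion. Conversely, each function (\ref{lift}) defines a holomorphic section of $E/F$.

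\begin{theo}\label{formulas}
The solutions $X\colon S^2\to\oct$ of $X_v=\rho X_u$ are exactly the following maps. In particular they are rational in $(u,v)$.
\begin{description}
\item[Case $(+)$.] $X=\re\,(p_2+p_3)\xi$, where
$$\xi=c+\sum_j\frac{w_j\,s(a_j)}{z-a_j},\qquad\sum_j\frac{\la w_j\,s(a_j),s(z)\ra}{(z-a_j)^2}=0\ \text{ for all }z .$$
\item[Case $(-)$.] $X=\re\big(f(z)\,\bar s/|s|^2+(p_1+p_2)\eta\big)$, where $f$ is a polynomial of degree at most $d$ and
$$\eta=c+\sum_j\frac{b_j\,s(a_j)}{z-a_j},\qquad\sum_j\frac{b_j\,s(a_j)}{(z-a_j)^2}\in F_1(z)\ \text{ for all }z .$$
\end{description}
Here the sums are finite, $c\in\oct\otimes\C$, $w_j\in\im\oct\otimes\C$ and $a_j,b_j\in\C$. The conditions are imposed for $z\notin\{a_j\}$.
\end{theo}

\begin{dem}
\emph{Case $(+)$.} Write $X=Y+\bar Y$ with $Y=(p_2+p_3)X$. By (\ref{comp}), the equation for $X$ consists of
\begin{equation}\label{plus}
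p_3\partial Y=0,\qquad p_2\db Y=0
\end{equation}
and of their conjugates. Given (\ref{plus}), we have
$$\nabla_z(p_3Y_{\bar z})=p_3Y_{z\bar z}=\nabla_{\bar z}(p_3Y_z)=0 .$$
So the conjugate of $p_3\db Y$ is a holomorphic section of $K\otimes F_0$, where $K$ is the canonical bundle. This bundle has negative degree, so $p_3\db Y=0$.

Thus (\ref{plus}) says that $Y$ represents a holomorphic section of $E/F_1$ and that $\la Y_z,s\ra=0$. The last condition does not depend on the representative, since $\partial_zF_1\subset F_2$. It remains to use (\ref{lift}) and $F_1(a)=(\im\oct\otimes\C)\,s(a)$.

\emph{Case $(-)$.} Write $X=\zeta+\bar\zeta+Y$, with $\zeta=p_3X$ and $Y=(p_1+p_2)X$ real. The equation splits into
$$\nabla''\zeta=0\qquad\text{and}\qquad p_2\partial Y=p_1\db Y=0 .$$
The first says that $\zeta$ is a holomorphic section of $E_3\simeq F_0^*$. This means that $\zeta=f\bar s/|s|^2$, with $f$ a polynomial of degree at most $d$.

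If $Y$ satisfies the second, then $dY=\theta+\bar\theta$, with $\theta=p_1\partial Y+p_0\db Y$. By (\ref{comp}), $d\theta$ takes values in $F_1$, and $d\bar\theta$ in $\bar F_1$. Their sum is zero, so $d\theta=0$. Hence $\theta=dy$, and we can choose the constant so that $Y=y+\bar y$. We have $y_{\bar z}\in F_0$ and $y_z\in F_1$. So $y$ represents a holomorphic section of $E/F_0$ with derivative in $F_1$, and $Y=2\re\,(p_1+p_2)y$.

Conversely, any such $y$ satisfies $p_2\partial y=p_1\db y=0$. By (\ref{comp}) these equations involve only $(p_1+p_2)y$, so $\re\,(p_1+p_2)y$ is a solution. We conclude by (\ref{lift}).
\end{dem}

\subsection{The dimension of the space of solutions}

The vectors $s(a)$ and $s'(a)$ lie in the isotropic space $F_1(a)$. So for $x\in F_1(a)$, the function $\la x,s(z)\ra/(z-a)^2$ is a polynomial of degree at most $d-2$. Put
$$r=\dim_\C\operatorname{span}\Big\{\frac{\la x,s(z)\ra}{(z-a)^2}\ /\ a\in\C,\ x\in F_1(a)\Big\},\qquad0\le r\le d-1 .$$

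\begin{theo}\label{dim}
The solutions $X\colon S^2\to\oct$ of $X_v=\rho X_u$, modulo translations, form a real vector space of dimension $4d-2r$. This number lies between $2d+2$ and $4d$.
\begin{description}
\item[(i)] It equals $4d$ if and only if $\rho$ takes values in a great $2$-sphere.
\item[(ii)] It equals $2d+2$ for the $SU(2)$-equivariant minimal spheres which are full in $S^4$ $(d=3)$ and in $S^6$ $(d=6)$.
\end{description}
\end{theo}

\begin{dem}
The bundle $E/F_1$ is generated by its sections. It has rank $4$ and, by (\ref{deg}), degree $2d$. Hence $h^0(E/F_1)=2d+4$. By (\ref{lift}), the map
$$\delta\colon H^0(E/F_1)\to H^0(K\otimes F_0^*),\qquad\xi\mapsto\la\partial\xi,\cdot\,\ra$$
has rank $r$. In case $(+)$, the proof of Theorem~\ref{formulas} identifies the real solutions with $\ker\delta$. Modulo translations, their real dimension is $2(2d+4-r)-8=4d-2r$.

On the sphere $\dim\Z(-J)=\dim\Hh(-J)-8$, and $\deg E^+=0$ by (\ref{deg}). So Lemma~\ref{index} gives $\dim\Hh(J)=\dim\Hh(-J)$. This reduces case $(-)$ to case $(+)$.

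(i) Let $V$ be the span of the vectors $s(z)$, so that $\dim V\ge2$. Since $F_1(a)$ is maximal isotropic, $r=0$ if and only if $V\subset F_1(a)$ for all $a$.

Suppose that $r=0$. Two maximal isotropic subspaces of $\C^8$ in the same connected family meet in even dimension. If $\dim V\ge3$, it follows that $F_1$ is constant. This is impossible, because $A_zE_1\ne0$ wherever $\rho_z\ne0$. So $\dim V=2$, and at such points $V$ is spanned by $s$ and $L_{\rho_z}s$. Then
$$\{w\in\im\oct\otimes\C\ /\ L_wV=0\}=\{w\in\overline W\ /\ \la w,\rho_z\ra=0\}$$
is a constant isotropic plane orthogonal to $\rho$. Thus $\rho$ is orthogonal to a fixed real $4$-space.

Conversely, if $\rho$ takes values in a great $2$-sphere, then $W=W_0\oplus W_1$, with $W_0$ of rank $1$ and $W_1$ constant. The common kernel of the $L_w$, $w\in\overline W_1$, is the constant plane $E_0\oplus W_0E_0$. It contains $V$ and lies in $F_1$, so $r=0$.

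(ii) The action of $SU(2)$ on $\im\oct$ lifts to $Spin(7)$ and preserves $W$. So $\delta$ is equivariant. Its target is an irreducible representation of dimension $d-1$, and $\delta\ne0$ by (i). Hence $r=d-1$.
\end{dem}

\subsection{Existence of immersions}

\begin{lem}\label{ample}
Let $\Sigma$ be closed of genus $g$. Let $\rho\colon\Sigma\to S^6$ be isotropic, of area $4\pi d$, and in case $(-)$. If $d\ge2g+1$, there is a conformal immersion $X\colon\Sigma\to\oct$ with $\rho_X=\rho$.
\end{lem}

\begin{dem}
If $\zeta$ is a holomorphic section of $E_3$, then $X=\zeta+\bar\zeta$ is a solution by (\ref{comp}), and
$$\partial X=\nabla'\zeta+A'\bar\zeta\in E_3\oplus E_1 .$$
The bundle $E_3$ has degree $d$, so it is very ample. A generic $\zeta$ therefore has simple zeros, and satisfies $\nabla'\zeta\ne0$ at the finitely many zeros of $d\rho$. So $\nabla'\zeta\ne0$ at the zeros of $\zeta$ and of $d\rho$. At all other points $A'\bar\zeta\ne0$, by (\ref{norm}).
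\end{dem}

\begin{theo}\label{imm}
Every non-constant harmonic map $\rho\colon S^2\to S^6$ is equal to $\rho_X$ for some conformal immersion $X\colon S^2\to\oct$.
\end{theo}

\begin{dem}
Case $(-)$ is covered by Lemma~\ref{ample}, so we consider case $(+)$.

We first treat the zeros of $d\rho$. Give each $E_k$ the holomorphic structure $\nabla''$. The map $A'\colon E_2\to K\otimes E_3$ is holomorphic and non-zero. Its kernel defines a subbundle $G$ of rank $2$, and by (\ref{deg}),
$$\deg G\ge d-(d-2)=2 .$$
By Grothendieck's splitting theorem, $G$ has a line subbundle of positive degree. So for any point $q$ there is a holomorphic section $Y$ of $G$ with a simple zero at $q$. It satisfies (\ref{plus}), and $\partial(Y+\bar Y)=\nabla'Y\ne0$ at $q$. A generic real combination of such solutions is a solution $X^0$ with $\partial X^0\ne0$ at all the zeros of $d\rho$.

Next, for $c\in\oct$, Theorem~\ref{formulas} gives the solution $X^c=2\re\,(p_2+p_3)(ic)$. By (\ref{comp}),
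$$\partial X^c=-2iA'p_1c .$$
This vanishes at the zeros of $d\rho$. At any other point, $p_1\colon\oct\to E_1$ is onto and $A'\colon E_1\to E_2$ has complex rank $2$. So $c\mapsto\partial X^c$ has real rank $4$ there.

The pairs $(q,c)\in S^2\times\oct$ such that $\partial(X^0+X^c)(q)=0$ therefore lie in a submanifold of dimension $6$. Its projection to $\oct$ has measure zero. For $c$ outside this projection, $X^0+X^c$ is an immersion.
\end{dem}

\begin{cor}
Every closed Riemann surface has a $\rho$-harmonic conformal immersion into $\oct$ such that $\rho_X$ is linearly full in $S^6$. For $|I|=2$, it also has an $\omega_I$-isotropic one such that $\rho_X$ is linearly full in the corresponding $S^4$.
\end{cor}

\begin{dem}
Take $\rho=\pm\rho_0\circ\varphi$, where $\rho_0$ is one of the spheres of Theorem~\ref{dim}-(ii) and $\varphi\colon\Sigma\to S^2$ is holomorphic of large degree. Choose the sign which gives case $(-)$, and apply Lemma~\ref{ample}.
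\end{dem}

For $|I|\ge3$, which includes the surfaces $\Sigma_V$ of \cite{K1}, the spheres reduce to the case of dimension $4$ treated in \cite{Has}.

\begin{cor}
If $|I|\ge3$, every $\omega_I$-isotropic $\rho$-harmonic sphere of $\oct$ lies in an affine subspace of dimension $4$.
\end{cor}

\begin{dem}
The map $\rho=\rho_X$ takes values in a $3$-sphere. By Calabi's theorem it is a weakly conformal map into the unit sphere of a space with orthonormal basis $w_1,w_2,w_3$. It is therefore holomorphic or antiholomorphic.

The involution $L_{w_1}L_{w_2}L_{w_3}$ commutes with $J$ and splits $\oct$ into two subspaces of dimension $4$. On one of them $J_v=J_uJ$, and on the other $J_v=-J_uJ$. Since
$$X_{uu}+X_{vv}=(J_v-J_uJ)X_u ,$$
the component of $X$ in the first subspace is harmonic, hence constant.
\end{dem}

\end{document}
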